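\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lm}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bw}{\mathsf{w}}

\begin{document}

\title{The GW/DT correspondence for local toric surfaces\\
via the anticanonical cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

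Let $S$ be a nonsingular toric Fano surface over $\C$. The total space of
its canonical bundle is a Calabi-Yau 3-fold, in which curves may be counted
either as stable maps or as subschemes. Maulik, Nekrasov, Okounkov, and
Pandharipande proved that the reduced partition functions of the two counts
agree \cite[Theorem 3]{MNOP}.

\vspace{10pt}
\noindent{\bf Theorem.}
{\em The coefficient of each $v^\beta$ in $\bZ'_{DT}(S;q,v)$ is a rational
function of $q$, invariant under $q\mapsto 1/q$, and}
$$\bZ'_{GW}(S;u,v)=\bZ'_{DT}(S;-e^{iu},v).$$

The proof in \cite{MNOP} quotes the evaluation of the Gromov-Witten series by
the 2-leg topological vertex. Its work is the calculation of the
Donaldson-Thomas series. We quote the same evaluation, stated as \eqref{gw}
below, and replace the calculation by a much shorter one. It rests on two
observations.
\begin{itemize}
\item[(i)] The sign with which a torus fixed subscheme is counted can be read
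from the trace of one involution, multiplication by $-1$ on $K_S$.
Serre duality and Riemann-Roch on $S$ give the answer.
\item[(ii)] The toric boundary $D\subset S$ should be treated as a single
curve. Its normal bundle in the 3-fold is $\oh_D(D)\oplus\oh_D(-D)$.
Filtering along these two directions turns a fixed subscheme into a cycle of
skew tableaux. The framing factors of the topological vertex appear as the
degrees of the line bundles in the filtration.
\end{itemize}
On the Donaldson-Thomas side we use only the foundations of the theory, the
virtual localization formula, and two textbook facts about Schur functions.
The local theory of $\proj^1$, also treated in \cite{MNOP}, is deduced in
Section \ref{curves}.

\subsection{Signs and crystals}

In \cite{MNOP}, the signs are found by computing the character of the virtual
tangent space from free resolutions and a \v{C}ech complex, redistributing it
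over vertices and edges, and halving each term. The Euler characteristic of a
fixed subscheme is written as a sum of renormalized volumes and edge terms.
The enumeration is then supplied by the crystal formula of Okounkov,
Reshetikhin, and Vafa \cite{ORV} and a comparison of framings, see also
\cite{INOV}.

Parts of the argument have since been shortened. Behrend and Fantechi
\cite[Lemma 4.1]{BF} excluded the weights fixed by the Calabi-Yau torus for
Hilbert schemes of points, and Behrend and Bryan \cite{BB} observed that the
proof adapts to curves. Lemma \ref{weights} below is such an adaptation and
is not new. Bryan, Cadman, and Young \cite[Section 6]{BCY} obtained the
signs, also for orbifolds, from equivariant Serre duality and a decomposition
of the structure sheaf into vertex and edge terms in $K$-theory.

These improvements, followed by the crystal calculation, form the shortest
earlier proof known to us. Observation (i) starts from the same duality as
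\cite{BCY}, but needs no vertex or edge terms and no toric geometry. The
comparison of $\ext$ groups on $K_S$ and on $S$ which enters is standard, see
\cite{TT,MT}. Observation (ii) removes the renormalized volumes, the crystal
formula, and the comparison of framings. It is a global version of the
classical cutting of a plane partition into two tableaux \cite{BK}, which
also underlies the transfer matrices of \cite{OR,ORV}. The relation of
framing to the choice of slices is explained in \cite[Section 3.3]{ORV}.

Far more general correspondences are now known. They are proved by relative
and logarithmic degeneration \cite{MOOP,MR} or by generic transversality
\cite{Pardon}, and require much more machinery. Geometries involving the
3-leg vertex lie outside the Theorem above and are not considered here.

\section{Local surfaces}

\subsection{Toric geometry}

Denote the total space of $K_S$ by $N$, and identify $S$ with the zero
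section. The 3-fold
$$X=\proj(K_S\oplus\oh_S)=N\sqcup S_\infty$$
is toric for a 3-dimensional torus $\T$. The invariant curves of $S$ form an
anticanonical cycle
$$D=C_1+\dots+C_r,$$
indexed by $\alpha\in\Z/r$. We set
$d_\alpha=D\cdot C_\alpha=C_\alpha^2+2>0$.

The toric charts $U_\alpha=\operatorname{Spec}\C[x,y,z]$ centered at the
points $C_\alpha\cap C_{\alpha+1}$ cover $N$. We take $C_\alpha$ to be the
$x$-axis, $C_{\alpha+1}$ the $y$-axis, and $z$ the fiber coordinate for the
frame $dx\wedge dy$. The forms $dx\wedge dy\wedge dz$ glue to a nowhere
vanishing 3-form on $N$, the differential of the tautological 2-form.

\subsection{Schur functions}

We view a partition $\lambda$ as a diagram of squares
$(a,b)\in\Z_{\geq0}^2$, with $a$ indexing the rows, and write
$$c(\lambda)=\sum_{(a,b)\in\lambda}(b-a).$$
For $\lambda\subset\nu$, a {\em tableau} of shape $\nu/\lambda$ is a function
$h:\nu\setminus\lambda\to\Z_{>0}$ which decreases strictly in $a$ and weakly
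in $b$. Its weight is
$$\|h\|=\sum_{(a,b)\in\nu\setminus\lambda}\Big(h(a,b)-\frac12\Big).$$
We always extend $h$ by $\infty$ on $\lambda$ and by $0$ outside $\nu$.

Let $s_{\nu/\lambda}$ be the skew Schur function evaluated at
$(t^{1/2},t^{3/2},t^{5/2},\dots)$. The tableau formula
\cite[I.(5.12)]{Mac}, with the order of the variables reversed, reads
\begin{equation}\label{tab}
s_{\nu/\lambda}=\sum_{h\text{ of shape }\nu/\lambda}t^{\|h\|}.
\end{equation}
The skew Cauchy identity \cite[I.5, Example 26]{Mac} reads
\begin{equation}\label{cauchy}
\sum_\nu s_{\nu/\lambda}\,s_{\nu/\mu}
=M(t)\sum_\eta s_{\lambda/\eta}\,s_{\mu/\eta},
\qquad M(t)=\prod_{k,l\geq1}\frac1{1-t^{k+l-1}}.
\end{equation}

For $\beta\in H_2(S,\Z)$, define the finite sum
$$\bW_\beta(t)=\sum_{\lambda_1,\dots,\lambda_r}\ \prod_{\alpha}
\Big(t^{d_\alpha c(\lambda_\alpha)}
\sum_\eta s_{\lambda_\alpha/\eta}\,s_{\lambda_{\alpha+1}/\eta}\Big)$$
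over $r$-tuples of partitions with
$\sum_\alpha|\lambda_\alpha|\,[C_\alpha]=\beta$.
The power sums of our variables are $t^{k/2}/(1-t^k)$, so $s_{\lambda/\eta}$
is $t^{(|\lambda|-|\eta|)/2}$ times a rational function of $t$. Each
partition occurs twice in the product. Hence $\bW_\beta$ is a rational
function of $t$.

\subsection{GW theory}

Let $\pi$ and $f$ be the universal curve and the universal map over
$\overline M_g(S,\beta)$. The reduced Gromov-Witten partition function is
$$\bZ'_{GW}(S;u,v)=\exp\Big(\sum_{\beta\neq0}\sum_{g\geq0}u^{2g-2}v^\beta
\int_{[\overline M_g(S,\beta)]^{vir}}e(R^1\pi_*f^*K_S)\Big).$$
A subscript $\beta$ will denote the coefficient of $v^\beta$. The evaluation
by the 2-leg topological vertex states, for every nonsingular toric Fano
surface,
\begin{equation}\label{gw}
\bZ'_{GW}(S;u)_\beta=(-1)^{D\cdot\beta}\,\bW_\beta(e^{iu}).
\end{equation}

Formula \eqref{gw} was conjectured by Iqbal. It is the two-partition Hodge
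integral formula of Liu, Liu, and Zhou \cite{LLZ}, summed over localization
graphs by Zhou \cite[Theorem 6.1]{Zhou}, see also
\cite[Section 1]{Konishi}. The proof takes place entirely in Gromov-Witten
theory. In these references, the summand is written as
$$\prod_\alpha(-1)^{C_\alpha^2|\lambda_\alpha|}\,
t^{C_\alpha^2c(\lambda_\alpha)}\,W_{\lambda_\alpha\lambda_{\alpha+1}},
\qquad
W_{\lambda\mu}=(-1)^{|\lambda|+|\mu|}\,t^{c(\lambda)+c(\mu)}
\sum_\eta s_{\lambda/\eta}\,s_{\mu/\eta},$$
with $2c(\lambda)$ denoted by $\kappa_\lambda$. Substituting
$d_\alpha=C_\alpha^2+2$ gives \eqref{gw}.

\subsection{DT theory}\label{dt}

Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes $Y\subset X$ of
dimension at most 1 with $\chi(\oh_Y)=n$ and $[Y]=\beta$. It is also the
moduli space of their ideal sheaves $\cI$, and as such has a $\T$-equivariant
perfect obstruction theory \cite{Thomas,PT,Ricolfi}. Split off the trace,
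$$R\mathcal{H}om(\cI,\cI)=\oh_X\oplus\cH_Y.$$
The hypercohomology of $\cH_Y$ consists of the tangent and obstruction
spaces,
$$\Def_Y=\mathbb H^1(\cH_Y)=\Hom(\cI,\oh_Y),\qquad
\Ob_Y=\mathbb H^2(\cH_Y).$$
The complex $\cH_Y$ is self-dual and is acyclic away from $Y$. In particular,
$\Def_Y$ and $\Ob_Y$ depend only on a neighborhood of $Y$ and are additive
under disjoint unions.

For $\beta\in H_2(S,\Z)\subset H_2(X,\Z)$, the virtual dimension is 0. The
coefficients of $\bZ'_{DT}(S;q,v)$ are defined by
$$\bZ'_{DT}(S;q)_\beta=
\frac{\sum_nq^n\deg\,[I_n(X,\beta)]^{vir}}
{\sum_nq^n\deg\,[I_n(X,0)]^{vir}}\,.$$

We use virtual localization \cite{GP} in the following form. If the trivial
character occurs in neither $\Def_Y$ nor $\Ob_Y$ at any $\T$-fixed point $Y$,
then the fixed points are finite in number and
\begin{equation}\label{gp}
\deg\,[I_n(X,\beta)]^{vir}=\sum_Y\bw(Y),\qquad
\bw(Y)=\frac{e(\Ob_Y)}{e(\Def_Y)}\,.
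\end{equation}
Here $e$ is the product of the weights, viewed as linear forms on
$\operatorname{Lie}\T$.

\section{Localization}

\subsection{Fixed points and weights}\label{fixed}

The divisor $S_\infty$ has degree $0$ on $C_\alpha$, degree $1$ on the fibers
of $X\to S$, and degree $d_\alpha>0$ on the copy of $C_\alpha$ at infinity.
Since $S_\infty\cdot\beta=0$, a $\T$-fixed subscheme of class $\beta$ is the
disjoint union of a subscheme supported on $D$ and finite subschemes
supported at fixed points of $S_\infty$.

Let $Y$ be one of these pieces. Set $U=N$ in the first case, and let $U$ be
the toric chart centered at the point in the second. The form
$dx\wedge dy\wedge dz$ trivializes $K_X$ on $U$. Its character $\kappa$ is
the character of $xyz$ in every chart of $U$.

\begin{lm}\label{weights}
We have $\Ob_Y\cong(\Def_Y\otimes\,\kappa)^*$. No power $\kappa^j$,
$j\in\Z$, occurs in $\Def_Y$ or $\Ob_Y$.
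\end{lm}

\begin{proof}
The isomorphism is Serre duality for $\cH_Y$, so we need only consider
$\Def_Y$. A vector of character $\kappa^j$ restricts on each chart to a
homomorphism
$$\phi:I\to\C[x,y,z]/I$$
of multidegree $(j,j,j)$, where $I$ is a monomial ideal containing a power of
$z$. If $m\in I$ is a monomial with $\phi(m)\neq0$, then $m(xyz)^j$ is a
monomial outside $I$, and $\phi(m)$ is a scalar multiple of it. This forces
$j<0$.

Suppose such an $m$ exists, and choose one with the least exponent of $x$.
After multiplying $m$ by a power of $z$, we may assume $\phi(m)\neq0$ and
$z\phi(m)=0$. Then $m'=zm(xyz)^j$ lies in $I$. Since $m'$ divides $m$, we
have $\phi(m')\neq0$. But $m'$ has a smaller exponent of $x$ than $m$, a
contradiction. Hence $\phi=0$.
\end{proof}

Formula \eqref{gp} therefore applies. Let $\cY_\beta$ be the set of
$\T$-fixed subschemes of class $\beta$ supported on $D$. As $\bw$ is
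multiplicative under disjoint unions, the points at infinity contribute the
same factor to the numerator and the denominator of $\bZ'_{DT}$, and
\begin{equation}\label{loc}
\bZ'_{DT}(S;q)_\beta=
\frac{\sum_{Y\in\cY_\beta}\bw(Y)\,q^{\chi(\oh_Y)}}
{\sum_{Y\in\cY_0}\bw(Y)\,q^{\chi(\oh_Y)}}\,.
\end{equation}

From now on, $\kappa$ is the character of the 3-form on $N$, and $\T_0$ is
its kernel. Since $\kappa$ is primitive, Lemma \ref{weights} shows, for
$Y\in\cY_\beta$, that the weights of $\Def_Y$ remain nonzero on
$\operatorname{Lie}\T_0$, where the weights of $\Ob_Y$ become their
negatives. Thus
\begin{equation}\label{restr}
\bw(Y)\big|_{\operatorname{Lie}\T_0}=(-1)^{\dim\Def_Y}.
\end{equation}
The left side of \eqref{loc} does not depend on the equivariant parameters,
and the denominator on the right has constant term 1. We may therefore
substitute \eqref{restr} in \eqref{loc}.

\subsection{The sign}

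The next Lemma, with \eqref{restr}, recovers \cite[Theorem 2]{MNOP}.

\begin{lm}\label{sign}
For $Y\in\cY_\beta$, we have
$\dim\Def_Y\equiv\chi(\oh_Y)+D\cdot\beta \pmod 2$.
\end{lm}

\begin{proof}
Let $\sigma\in\T$ act by $-1$ on the fibers of $N$. For a virtual
representation $V$ of $\{1,\sigma\}$, let $\tr V$ be the trace of $\sigma$.
Then
$$\tr V^*=\tr V\equiv\dim V\pmod 2.$$
For equivariant sheaves on $X$ or on $S$, set
$\langle F,G\rangle=\sum_k(-1)^k\tr\ext^k(F,G)$.

Since $\kappa(\sigma)=-1$, Serre duality on $X$ gives
$\tr\Ob_Y=-\tr\Def_Y$ and
$\langle\oh_Y,\oh_X\rangle=\langle\oh_X,\oh_Y\rangle$. Hence
$$2\tr\Def_Y=\langle\oh_X,\oh_X\rangle-\langle\cI,\cI\rangle
=2\langle\oh_X,\oh_Y\rangle-\langle\oh_Y,\oh_Y\rangle.$$

Let $E$ be the associated graded sheaf of $\oh_Y$ for the powers of the ideal
of $S$. It is a sheaf on $S$ of rank 0 with $c_1(E)=\beta$, and its
push-forward to $X$ has the equivariant $K$-class of $\oh_Y$. The normal
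bundle $L$ of $S$ is $K_S$ with $\sigma$ acting by $-1$. By the
self-intersection formula and Serre duality on $S$,
$$\langle\oh_Y,\oh_Y\rangle
=\langle E,E\rangle_S-\langle E,E\otimes L\rangle_S
=2\langle E,E\rangle_S\,.$$
We conclude
$$\tr\Def_Y=\langle\oh_X,\oh_Y\rangle-\langle E,E\rangle_S
\equiv\chi(\oh_Y)-\chi_S(E,E)\pmod2.$$
By Riemann-Roch, $\chi_S(E,E)=-\beta^2\equiv D\cdot\beta \pmod 2$.
\end{proof}

\section{The anticanonical cycle}

\subsection{Tableaux}

It remains to enumerate $\cY_\beta$. Let $\cA\subset\oh_N$ be the ideal of
the preimage of $D$, and let $\cB\subset\oh_N$ be the ideal of $S$. In every
chart, $\cA=(xy)$ and $\cB=(z)$. Together they cut out $D$. Since $D$ is
anticanonical,
\begin{equation}\label{twist}
\cA^a\cB^b\otimes\oh_D\cong\oh_D\big((b-a)D\big).
\end{equation}

\begin{lm}\label{bij}
The $\T$-fixed subschemes $Y\subset N$ supported on $D$ correspond
bijectively to the following data, indexed by $\alpha\in\Z/r$:
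\begin{itemize}
\item[(i)] partitions $\lambda_\alpha$ and $\nu_\alpha$,
\item[(ii)] tableaux $h_\alpha$ of shape $\nu_\alpha/\lambda_\alpha$ and
$h'_\alpha$ of shape $\nu_\alpha/\lambda_{\alpha+1}$.
\end{itemize}
The class of $Y$ is $\sum_\alpha|\lambda_\alpha|\,[C_\alpha]$.
\end{lm}

\begin{proof}
On $U_\alpha$, the subscheme $Y$ is given by a monomial ideal $I$ containing
powers of $xy$ and $z$. Every monomial has the form
$$x^k(xy)^az^b\qquad\text{or}\qquad y^k(xy)^az^b,$$
and the two families overlap exactly when $k=0$. Let $h(a,b)$ and $h'(a,b)$
be the least $k$ for which the respective monomial lies in $I$, or $\infty$
if there is none. The functions $h$ and $h'$ determine $I$ and have the same
finite support $\nu$.

Conversely, two functions with the same finite support specify a set of
monomials, those with $k\geq h(a,b)$ or $k\geq h'(a,b)$ respectively. In the
first family, multiplication by $x$ raises $k$, multiplication by $z$ raises
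$b$, and multiplication by $y$ sends $(k,a)$ to $(k-1,a+1)$ if $k>0$. The
second family is symmetric. So the set spans an ideal if and only if
$$h(a,b+1)\leq h(a,b),\qquad h(a+1,b)\leq\max\big(h(a,b)-1,\,0\big),$$
and the same holds for $h'$. These conditions say exactly that $h$ and $h'$
are tableaux of shapes $\nu/\lambda$ and $\nu/\mu$, where $\lambda$ and $\mu$
are the sets on which they are infinite.

On $U_{\alpha-1}\cap U_\alpha$, where $x$ is invertible, $I$ becomes
$$\sum_{(a,b)\notin\lambda}\cA^a\cB^b,$$
and likewise for $\mu$ on $U_\alpha\cap U_{\alpha+1}$. This expression does
not refer to a chart. The other overlaps miss $D$. Hence the local ideals
glue precisely when the two ends of each $C_\alpha$ give the same partition
$\lambda_\alpha$. The multiplicity of $Y$ along $C_\alpha$ is then
$|\lambda_\alpha|$.
\end{proof}

\subsection{Euler characteristic}

\begin{lm}\label{euler}
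$\displaystyle\chi(\oh_Y)=\sum_\alpha
\Big(\|h_\alpha\|+\|h'_\alpha\|+d_\alpha\,c(\lambda_\alpha)\Big)$.
\end{lm}

\begin{proof}
Filter $\oh_Y$ by the powers of $\cB$, and filter each quotient by the powers
of $\cA$. The piece with index $(a,b)$ is a quotient of the line bundle
\eqref{twist}, so it equals $\oh_W\big((b-a)D\big)$ for a subscheme
$W\subset D$. On $U_\alpha$, it has as a basis the monomials $x^k(xy)^az^b$
and $y^k(xy)^az^b$ outside $I$. Therefore $W$ is cut out there by
$$x^{h_\alpha(a,b)}=y^{h'_\alpha(a,b)}=0,$$
where infinite powers are read as $0$. In particular, $C_\alpha\subset W$ if
and only if $(a,b)\in\lambda_\alpha$.

Separating the branches of $D$ gives an exact sequence
$$0\to\oh_W\to\bigoplus_\alpha\oh_{W\cap C_\alpha}\to
\bigoplus_{p}\C_p\to0,$$
where $p$ runs over the nodes of $D$ lying in $W$. Twist by $(b-a)D$, take
Euler characteristics, and divide the contribution $-1$ of each node equally
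between its two branches. If $C_\alpha\subset W$, the total for $C_\alpha$ is
$$\big(1+(b-a)d_\alpha\big)-\tfrac12-\tfrac12=(b-a)\,d_\alpha.$$
Otherwise, $W\cap C_\alpha$ is finite, with lengths $h_\alpha(a,b)$ and
$h'_{\alpha-1}(a,b)$ at the two ends, and each nonzero length $\ell$
contributes $\ell-\frac12$. Summing over $(a,b)$ proves the Lemma.
\end{proof}

For example, a double line in $S=\proj^2$ has $\lambda=\{(0,0),(1,0)\}$. At
each of its ends, the tableau on the transverse branch has entries $2,1$ and
weight $2$. The Lemma gives $2+2-3=1$, the Euler characteristic of a conic.

\subsection{The correspondence}

By Lemmas \ref{bij} and \ref{euler} and formulas \eqref{tab} and
\eqref{cauchy},
$$\sum_{Y\in\cY_\beta}t^{\chi(\oh_Y)}
=\sum_{\lambda_1,\dots,\lambda_r}\ \prod_\alpha
\Big(t^{d_\alpha c(\lambda_\alpha)}
\sum_\nu s_{\nu/\lambda_\alpha}\,s_{\nu/\lambda_{\alpha+1}}\Big)
=M(t)^r\,\bW_\beta(t),$$
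where the partitions satisfy $\sum_\alpha|\lambda_\alpha|\,[C_\alpha]=\beta$.
By \eqref{restr} and Lemma \ref{sign}, the term of $Y\in\cY_\beta$ in
\eqref{loc} may be replaced by $(-1)^{D\cdot\beta}(-q)^{\chi(\oh_Y)}$. Since
$\bW_0=1$, we have evaluated the Donaldson-Thomas series.

\begin{Theorem}\label{dtformula}
$\bZ'_{DT}(S;q)_\beta=(-1)^{D\cdot\beta}\,\bW_\beta(-q)$.
\end{Theorem}

The right side is a rational function of $q$, and at $q=-e^{iu}$ it is the
right side of \eqref{gw}. As the Gromov-Witten series is even in $u$, the
rational function is invariant under $q\mapsto1/q$. This proves the Theorem
of the Introduction.

\begin{Theorem}\label{main}
For every nonsingular toric Fano surface $S$, the series
$\bZ'_{DT}(S;q)_\beta$ are rational functions invariant under $q\mapsto1/q$,
and
$$\bZ'_{GW}(S;u,v)=\bZ'_{DT}(S;-e^{iu},v).$$
\end{Theorem}

\subsection{Local curves}\label{curves}

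Let $S$ be the blow-up of $\proj^2$ at a fixed point, with exceptional curve
$C$. The only effective cycle of class $d[C]$ is $dC$, and the two charts of
$N$ meeting $C$ form the total space of $\oh(-1)\oplus\oh(-1)$. So
$\bZ'_{GW}(S;u)_{d[C]}$ is the degree $d$ series of the local $\proj^1$.

The Donaldson-Thomas series of the local $\proj^1$ is defined by the
compactification $\proj(\oh(-1)\oplus\oh(-1)\oplus\oh)$. Its divisor at
infinity has positive degree on every invariant curve other than $C$, so
Section \ref{fixed} applies without change. We obtain the ratio \eqref{loc}
with both sums restricted to subschemes supported on $C$. The ratio equals
$\bZ'_{DT}(S;q)_{d[C]}$, since the fixed points of $S$ away from $C$
contribute equal factors to the two sums in \eqref{loc}. Theorem \ref{main}
therefore contains the correspondence for the local $\proj^1$.

\begin{thebibliography}{99}

\bibitem{BB} K.~Behrend and J.~Bryan,
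{\em Super-rigid Donaldson-Thomas invariants},
Math. Res. Lett. {\bf 14} (2007), 559--571.

\bibitem{BF} K.~Behrend and B.~Fantechi,
{\em Symmetric obstruction theories and Hilbert schemes of points on
threefolds}, Algebra Number Theory {\bf 2} (2008), 313--345.

\bibitem{BK} E.~Bender and D.~Knuth,
{\em Enumeration of plane partitions},
J. Combin. Theory Ser. A {\bf 13} (1972), 40--54.

\bibitem{BCY} J.~Bryan, C.~Cadman, and B.~Young,
{\em The orbifold topological vertex},
Adv. Math. {\bf 229} (2012), 531--595.

\bibitem{GP} T.~Graber and R.~Pandharipande,
{\em Localization of virtual classes},
Invent. Math. {\bf 135} (1999), 487--518.

\bibitem{INOV} A.~Iqbal, N.~Nekrasov, A.~Okounkov, and C.~Vafa,
{\em Quantum foam and topological strings}, hep-th/0312022.

\bibitem{Konishi} Y.~Konishi,
{\em Pole structure of topological string free energy},
Publ. Res. Inst. Math. Sci. {\bf 42} (2006), 173--219.

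\bibitem{LLZ} C.-C.~M.~Liu, K.~Liu, and J.~Zhou,
{\em A formula of two-partition Hodge integrals},
J. Amer. Math. Soc. {\bf 20} (2007), 149--184.

\bibitem{Mac} I.~G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd edition,
Oxford University Press, 1995.

\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov, and R.~Pandharipande,
{\em Gromov-Witten theory and Donaldson-Thomas theory, I},
Compos. Math. {\bf 142} (2006), 1263--1285.
Statements are cited from the version of 1 May 2004.

\bibitem{MOOP} D.~Maulik, A.~Oblomkov, A.~Okounkov, and R.~Pandharipande,
{\em Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
Invent. Math. {\bf 186} (2011), 435--479.

\bibitem{MR} D.~Maulik and D.~Ranganathan,
{\em The GW/PT conjectures for toric pairs}, arXiv:2603.07772.

\bibitem{MT} D.~Maulik and R.~P.~Thomas,
{\em Sheaf counting on local K3 surfaces}, arXiv:1806.02657.

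\bibitem{OR} A.~Okounkov and N.~Reshetikhin,
{\em Correlation function of Schur process with application to local geometry
of a random 3-dimensional Young diagram},
J. Amer. Math. Soc. {\bf 16} (2003), 581--603.

\bibitem{ORV} A.~Okounkov, N.~Reshetikhin, and C.~Vafa,
{\em Quantum Calabi-Yau and classical crystals}, hep-th/0309208.

\bibitem{PT} R.~Pandharipande and R.~P.~Thomas,
{\em Curve counting via stable pairs in the derived category},
Invent. Math. {\bf 178} (2009), 407--447.

\bibitem{Pardon} J.~Pardon,
{\em Universally counting curves in Calabi-Yau threefolds},
arXiv:2308.02948.

\bibitem{Ricolfi} A.~T.~Ricolfi,
{\em The equivariant Atiyah class},
C. R. Math. Acad. Sci. Paris {\bf 359} (2021), 257--282.

\bibitem{TT} Y.~Tanaka and R.~P.~Thomas,
{\em Vafa-Witten invariants for projective surfaces I: stable case},
J. Algebraic Geom. {\bf 29} (2020), 603--668.

\bibitem{Thomas} R.~P.~Thomas,
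{\em A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on K3
fibrations}, J. Differential Geom. {\bf 54} (2000), 367--438.

\bibitem{Zhou} J.~Zhou,
{\em Localizations on moduli spaces and free field realizations of Feynman
rules}, math/0310283.

\end{thebibliography}

\end{document}
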